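\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ra}{\longrightarrow}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Loc}{\mathrm{Loc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{LSym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}

\theoremstyle{remark}
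\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\title{Derived schemes and finite limits of classical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that over any field there are affine derived schemes which cannot be obtained from classical schemes, or from classical algebraic stacks, by finite limits and retracts. More precisely, for every $d$ we exhibit a classical Artinian scheme whose $d$-fold derived loop space is a limit of classical schemes over a diagram of dimension $d$, and over no diagram of smaller dimension. In particular a derived scheme need not be a derived intersection, even locally.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

  \subsubsection*{Motivation}
  Let $k$ be a field and let $Y_1\to Y_0\leftarrow Y_2$ be a diagram of classical $k$-schemes. Its fiber product in derived schemes is locally the spectrum of a derived tensor product of ordinary rings. These \emph{derived intersections} are the first examples in the subject, and they are a standard reason for enlarging the category of schemes \cite{Toen}. It is natural to ask how much else the enlargement contains.

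  \begin{question}
    Is every derived scheme locally a derived intersection of classical schemes? If not, can it at least be obtained locally from classical schemes by finitely many fiber products and retracts?
  \end{question}

  Two positive facts are classical. Every animated ring is the geometric realization of a simplicial diagram of polynomial rings \cite{Quillen}, so every affine derived scheme is a limit of classical schemes over an infinite dimensional diagram. An animated ring of finite presentation is a retract of a finite cell algebra, so its spectrum is reached after finitely many fiber products, their number depending on the cells.

  Counting cells does not give a lower bound. The classical schemes in the question may be singular and need not be Noetherian, and already $k[x,y]/(x,y)^2$ needs infinitely many cells. The question is not, to our knowledge, a formally stated conjecture, but we know of no earlier answer to either of its parts.

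  Our model is a result in rational homotopy theory.

  \begin{thm}[F\'elix--Halperin \cite{FH}]
    If a map of simply connected spaces is injective on rational homotopy groups, then the rational Lusternik--Schnirelmann category of its source is at most that of its target. In particular every map from $\mathbb{CP}^\infty$ to a simply connected finite complex is zero on $\pi_2\otimes\mathbb Q$.
  \end{thm}

  \subsubsection*{Content}
  In this paper we answer both parts of the question in the negative, over every field. We allow more building blocks than the question does. A \emph{bounded stack} is a derived algebraic stack with a smooth atlas consisting of spectra of animated rings with finitely many nonzero homotopy groups. Every classical scheme or algebraic stack is one. We say that $X$ has a \emph{presentation of dimension $d$} if it is a retract of the limit of a diagram of bounded stacks indexed by a simplicial set of dimension at most $d$. The simplicial set need not be finite. A derived intersection has a presentation of dimension $1$.

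  Let $T^d$ denote the $d$-dimensional torus, and put
  \[B_d:=k[x_1,\dots,x_d,v]/(x_1^2,\dots,x_d^2,\;x_1v,\dots,x_dv,\;v^2).\]

  \begin{thm}[\ref{thm:loops}]
    Let $d\geq1$. The iterated derived loop space $\Map(T^d,\Spec B_d)$ is the limit of a $d$-dimensional diagram of classical affine schemes, and it has no presentation of dimension less than $d$.
  \end{thm}

  For $d=2$ this is a derived scheme with a single point which is not a retract of any derived intersection. The second part of the question is answered by the following result.

  \begin{thm}[\ref{thm:infinite} and \ref{cor:strict}]
    There is an animated $k$-algebra $P$, with $\pi_0P=k$ and all $\pi_nP$ finite dimensional, such that $\Spec P$ does not belong to the closure of the bounded stacks under finite limits and retracts. Moreover, starting from classical schemes and repeatedly adjoining retracts of fiber products, one obtains new derived schemes at every step.
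  \end{thm}

  The proof has two steps. In Section \ref{sec:vanishing} we map bounded algebras to the free animated algebra $S$ on a class $y$ of positive even degree $q$. The first $k$-invariant of $S$ is a map of $S$-modules $\theta:k\to k[q+1]$, and we prove that it becomes null over every bounded algebra mapping to $S$. In Section \ref{sec:length} we let $r$ copies of $\theta$ act on the tangent cohomology of $X$ at a point with values in $S^{\otimes r}$. By the first step they act trivially when $X$ is a bounded stack. It follows that any product of $d+1$ of them vanishes when $X$ has a presentation of dimension $d$.

  Section \ref{sec:examples} contains the examples. Besides the two theorems above, we show that the derived scheme of framed rank two local systems on $(S^3)^r$ has no presentation of dimension less than $r-1$. We also give a second obstruction in characteristic zero, which shows that $k[y_1,y_2]/(y_1y_2)$, with $y_1,y_2$ in degree $2$, is not the ring of functions on a derived intersection.

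  Several ingredients come from earlier work. The vanishing of $\theta$ is an analogue of the theorem of F\'elix and Halperin, in the spirit of the dictionary between rational homotopy and local algebra of Avramov and Halperin \cite{AH}. Its proof uses the observation of Dwyer, Greenlees and Iyengar \cite{DGI} that a Koszul complex is finitely built from the residue field, and the kind of nilpotence argument used by Mathew for descendable algebras \cite{Mathew}. The passage from vanishing to lower bounds is a form of the ghost lemma, for which see Christensen \cite{Christensen} and Avramov, Buchweitz, Iyengar and Miller \cite{ABIM}.

\section{Preliminaries}
  \label{sec:prelim}

  We fix our conventions in \ref{sub:conventions} and record the formal properties of cotangent complexes of limits in \ref{sub:cotangent}. The algebras that we use as test objects are introduced in \ref{sub:test}.

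  \subsection{Conventions}
    \label{sub:conventions}

    \subsubsection{}
    We fix a field $k$. An \emph{algebra} is an animated commutative $k$-algebra \cite[Chapter 25]{SAG}. Tensor products, limits and colimits are derived, and an unadorned tensor product is taken over $k$. We write $\Sym$ for the free algebra functor, $L_B$ for the cotangent complex of $B$ over $k$, and $[M,N]_B$ for the group of homotopy classes of maps of $B$-modules.

    An algebra $B$ is \emph{bounded} if $\pi_nB=0$ for $n\gg0$. A bounded algebra is \emph{of finite type} if $\pi_0B$ is a finitely generated $k$-algebra and every $\pi_nB$ is a finitely generated $\pi_0B$-module.

    \subsubsection{}
    \label{ssub:approx}
    Every bounded algebra $B$ is a filtered colimit of bounded algebras of finite type. Indeed, write $B$ as a filtered colimit of finitely presented algebras $P_\alpha$. If $B$ is $N$-truncated then $B\simeq\colim\tau_{\leq N}P_\alpha$. Each $\tau_{\leq N}P_\alpha$ is of finite type, by the Hilbert basis theorem for animated rings.

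    \subsubsection{}
    A \emph{prestack} is a functor from algebras to spaces. Limits are formed in prestacks; they agree with limits of derived schemes or stacks whenever the latter exist. Derived algebraic stacks are understood to have a $1$-stack as classical truncation, so their cotangent complexes are $(-1)$-connective.

    \begin{defin}
      A \emph{bounded stack} is a derived algebraic stack over $k$ which admits a smooth surjection from a disjoint union of spectra of bounded algebras. A prestack has a \emph{presentation of dimension $d$} if it is a retract of the limit of a diagram of bounded stacks, indexed by a simplicial set all of whose nondegenerate simplices have dimension at most $d$.
    \end{defin}

  \subsection{Cotangent modules}
    \label{sub:cotangent}

    \subsubsection{}
    Let $X$ be a prestack, $S$ an algebra and $x\in X(S)$. A \emph{cotangent module} of $X$ at $x$ is a $(-1)$-connective $S$-module $L_{X,x}$ together with an equivalence
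    \[\Map_S(L_{X,x},M)\simeq\fib_x\big(X(S\oplus M)\ra X(S)\big),\]
    natural in the connective $S$-module $M$. Bounded below modules embed fully faithfully into functors on connective modules \cite[\S17.2.1]{SAG}, so $L_{X,x}$ is unique and functorial when it exists. A derived algebraic stack has cotangent modules at all points, given by pulling back its cotangent complex.

    \subsubsection{}
    \label{ssub:cot_limits}
    Let $X=\lim_{i\in K}X_i$, and let $x\in X(S)$ have images $x_i\in X_i(S)$. If the modules $L_{X_i,x_i}$ exist, then so does $L_{X,x}$, and
    \[L_{X,x}\simeq\colim_{i\in K^{op}}L_{X_i,x_i}.\]
    Similarly, let $X$ be a retract of $X'$ and let $x'$ be the image of $x$. If $L_{X',x'}$ exists, then $L_{X,x}$ exists and is a retract of it. Both statements follow by comparing corepresented functors.

  \subsection{Test algebras}
    \label{sub:test}

    \subsubsection{}
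    \label{ssub:S}
    Let $q\geq2$ be an even integer and put $S:=\Sym(k[q])$, with generator $y\in\pi_qS$. We have $\pi_0S=k$, $\pi_iS=0$ for $0<i<q$, and $\pi_qS=k\cdot y$. Since $S$ is free, a map of algebras $S\to A$ which sends $y$ to zero factors through the augmentation $S\to k$.

    \begin{lemma}
      \label{lem:nonnilp}
      The ideal $J:=\pi_{>0}S$ of $\pi_*S$ is not nilpotent.
    \end{lemma}
    \begin{proof}
      The algebra $S$ is the $q$-fold bar construction on a polynomial ring in one variable. Inverting $t$ does not change the bar construction on $k[t]$ augmented at $t=1$, so $S$ is also the $q$-fold bar construction on the group ring $k[\mathbb Z]$. Thus $\pi_*S$ is the Pontryagin ring $H_*(K(\mathbb Z,q);k)$. By Cartan's computation \cite{Cartan}, this ring contains the divided power algebra on $y$. In characteristic zero $y^N\neq0$ for all $N$. In characteristic $p$ we have $\gamma_1(y)\gamma_p(y)\cdots\gamma_{p^{N-1}}(y)\neq0$ for all $N$.
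    \end{proof}

    \subsubsection{}
    \label{ssub:theta}
    Put $E:=\tau_{\leq q}S$. We define $\theta$ by the cofiber sequence of $S$-modules
    \begin{equation}
      \label{eqn:theta}
      k[q]\ra E\ra k\overset{\theta}{\ra}k[q+1].
    \end{equation}
    For $r\geq1$ put $S_r:=S^{\otimes r}$, and let $p_i:S_r\to S$ be the map which is the identity on the $i$-th factor and the augmentation on the others. We write
    \[\theta_i:k\ra k[q+1]\]
    for the map of $S_r$-modules obtained by restricting $\theta$ along $p_i$. Equivalently, $\theta_i$ is the external tensor product of $\theta$, in position $i$, with identity maps of $k$. We call the algebras $S_r$, for all $q$ and $r$, the \emph{test algebras}.

\section{Maps out of bounded algebras}
  \label{sec:vanishing}

  In this section we prove the only property of bounded algebras that we need. A nilpotence statement is established in \ref{sub:nilpotence}, and the vanishing of $\theta$ is deduced from it in \ref{sub:theta}. When $R$ is an algebra with $\pi_0R=k$ and $B\to R$ is a map of algebras, we regard $k$ as a $B$-algebra through $B\to R\to k$.

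  \subsection{Nilpotence}
    \label{sub:nilpotence}

    \begin{lemma}
      \label{lem:nilpotent}
      Let $B\to R$ be a map of algebras, where $B$ is bounded of finite type and $\pi_0R=k$. Then the kernel $I$ of $\pi_*R\to\pi_*(R\otimes_Bk)$ is a nilpotent ideal.
    \end{lemma}
    \begin{proof}
      Let $f_1,\dots,f_s$ generate the kernel $\mathfrak m$ of $\pi_0B\to k$, and consider the $B$-module
      \[K:=\cofib(f_1)\otimes_B\cdots\otimes_B\cofib(f_s).\]
      It has finitely many nonzero homotopy groups. These are finitely generated over $\pi_0B$ and are annihilated by every $f_i^2$. Hence they have finite length, with all composition factors isomorphic to $\pi_0B/\mathfrak m=k$. Refining the Postnikov filtration, we get a filtration of $K$ of some finite length $N$ whose subquotients are shifts of $k$.

      It follows that $R\otimes_BK$ has a filtration of length $N$ whose subquotients are shifts of $R\otimes_Bk$. The ideal $I$ annihilates $\pi_*(R\otimes_Bk)$, so $I^N$ annihilates $\pi_*(R\otimes_BK)$. On the other hand every $f_i$ maps to zero in $\pi_0R$, so $R$ is a direct summand of $R\otimes_BK$. Therefore $I^N=0$.
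    \end{proof}

    \begin{cor}
      \label{cor:nil}
      Let $B\to R$ be a map of algebras, where $B$ is bounded and $\pi_0R=k$. Then every element of the kernel of $\pi_*R\to\pi_*(R\otimes_Bk)$ is nilpotent.
    \end{cor}
    \begin{proof}
      Write $B=\colim B_\alpha$ as in \ref{ssub:approx}. Since $R\otimes_Bk\simeq\colim R\otimes_{B_\alpha}k$, an element of the kernel already dies in some $\pi_*(R\otimes_{B_\alpha}k)$. Now apply Lemma \ref{lem:nilpotent}.
    \end{proof}

  \subsection{Vanishing of the first $k$-invariant}
    \label{sub:theta}

    \begin{prop}
      \label{prop:theta}
      Let $B$ be a bounded algebra and let $B\to S$ be any map of algebras. Then $\theta:k\to k[q+1]$ is null as a map of $B$-modules.
    \end{prop}
    \begin{proof}
      Suppose that it is not. By adjunction
      \[[k,k[q+1]]_B\cong\Hom_k\big(\pi_{q+1}(k\otimes_Bk),k\big),\]
      and $\theta$ corresponds to the map
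      \[\pi_{q+1}(k\otimes_Bk)\xrightarrow{\;\theta\otimes_Bk\;}\pi_{q+1}\big(k[q+1]\otimes_Bk\big)=\pi_0(k\otimes_Bk)=k.\]
      This map is therefore surjective. It is also the boundary map in the long exact sequence obtained by applying $-\otimes_Bk$ to \eqref{eqn:theta}. Hence $\pi_q(k[q]\otimes_Bk)\to\pi_q(E\otimes_Bk)$ is zero, which means that $y$ maps to zero in $\pi_q(E\otimes_Bk)$. The fiber of $S\to E$ is $(q+1)$-connective, so $\pi_q(S\otimes_Bk)\to\pi_q(E\otimes_Bk)$ is injective. Thus $y$ maps to zero in $\pi_q(S\otimes_Bk)$.

      By \ref{ssub:approx} there is a map $B'\to B$, with $B'$ bounded of finite type, such that $y$ maps to zero in $\pi_q(S\otimes_{B'}k)$. By \ref{ssub:S} the map of algebras $S\to S\otimes_{B'}k$ factors through $k$, so it kills the whole ideal $J$. Lemma \ref{lem:nilpotent} then shows that $J$ is nilpotent, contradicting Lemma \ref{lem:nonnilp}.
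    \end{proof}

    \begin{cor}
      \label{cor:thetai}
      Let $B$ be a bounded algebra and let $B\to S_r$ be any map of algebras. Then $\theta_1,\dots,\theta_r$ are null as maps of $B$-modules.
    \end{cor}
    \begin{proof}
      Apply Proposition \ref{prop:theta} to the composite of $B\to S_r$ with $p_i$.
    \end{proof}

\section{The length of a prestack}
  \label{sec:length}

  We attach a number to every module over a test algebra in \ref{sub:modules}, and give a criterion for this number to be large. In \ref{sub:prestacks} we apply the construction to cotangent modules and prove Theorem \ref{thm:bound}, on which the main results rest.

  \subsection{Length of modules}
    \label{sub:modules}

    \begin{defin}
      For an $S_r$-module $M$ put $H^n(M):=[M,k[n]]_{S_r}$. Composition with $\theta_i$ defines an operator of degree $q+1$ on $H^*(M)$. The \emph{length} $\ell(M)$ is the least integer $n\geq0$ such that every product of $n$ of the operators $\theta_1,\dots,\theta_r$ is zero on $H^*(M)$.
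    \end{defin}

    \begin{lemma}
      \label{lem:formal}
      The length has the following properties.
      \begin{enumerate}
        \item It is invariant under shifts, and it does not increase on passing to a retract.
        \item We have $\ell(\bigoplus_jM_j)=\sup_j\ell(M_j)$.
        \item If $M'\to M\to M''$ is a cofiber sequence, then $\ell(M)\leq\ell(M')+\ell(M'')$.
        \item If $B\to S_r$ is a map from a bounded algebra and $N$ is a $B$-module, then $\ell(N\otimes_BS_r)\leq1$. In particular $\ell(S_r)\leq 1$.
      \end{enumerate}
    \end{lemma}
    \begin{proof}
      Point (1) is clear, and (2) holds because each $H^n$ takes sums to products. For (3) use the exact sequence $H^*(M'')\to H^*(M)\to H^*(M')$: a product of $\ell(M')$ operators sends $H^*(M)$ into the image of $H^*(M'')$, and any $\ell(M'')$ further operators kill this image. For (4) we have $H^n(N\otimes_BS_r)=[N,k[n]]_B$. Here $\theta_i$ acts by composition with its restriction to $B$, which is null by Corollary \ref{cor:thetai}.
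    \end{proof}

    \subsubsection{}
    \label{ssub:koszul}
    Put $C:=\cofib(y:S[q]\to S)$, and write $1\in\pi_0C$ for the image of the unit. There is a unique homotopy class of $S$-linear maps $c:C\to k$ with $c(1)=1$. We write $C_r:=C^{\otimes r}$, which is a perfect $S_r$-module.

    \begin{lemma}
      \label{lem:criterion}
      Let $N$ be an $S$-module. Suppose that there are an element $e\in\pi_0N$ and an $S$-linear map $\alpha:N\to k$ such that $y\cdot e=0$ and $\alpha(e)=1$. Then the $S_r$-module $N^{\otimes r}$ has length at least $r+1$. In particular $\ell(C_r)\geq r+1$.
    \end{lemma}
    \begin{proof}
      The composite $\theta c$ is nonzero. Otherwise \eqref{eqn:theta} would give a map $C\to E$ sending $1$ to $1$, and then $y$ would vanish in $\pi_qE$.

      We identify $H^n(C_r)$ with the dual of $\pi_n(C_r\otimes_{S_r}k)=\pi_n\big((C\otimes_Sk)^{\otimes r}\big)$. By the K\"unneth formula the class
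      \[\theta_1\cdots\theta_r\,c^{\otimes r}=\pm(\theta c)^{\otimes r}\]
      is nonzero. Since $y\cdot e=0$, there is a map $g:C\to N$ with $g(1)=e$, and then $\alpha g=c$. So $\theta_1\cdots\theta_r\,\alpha^{\otimes r}\in H^*(N^{\otimes r})$ has nonzero pullback along $g^{\otimes r}$.
    \end{proof}

  \subsection{Length of prestacks}
    \label{sub:prestacks}

    \begin{defin}
      Let $X$ be a prestack having cotangent modules at all of its points. Its \emph{length} $\ell(X)\in\mathbb N\cup\{\infty\}$ is the supremum of $\ell(L_{X,x})$ over all test algebras $S_r$ and all $x\in X(S_r)$.
    \end{defin}

    \begin{prop}
      \label{prop:blocks}
      A bounded stack has length at most $1$.
    \end{prop}
    \begin{proof}
      Let $Y$ be a bounded stack and let $x\in Y(S_r)$. Suppose first that $x$ factors through a map $\Spec B\to Y$ with $B$ bounded. This is always the case for a scheme, because $\Spec S_r$ has a single point. Then $L_{Y,x}\simeq N\otimes_BS_r$, where $N$ is the pullback of the cotangent complex of $Y$ to $\Spec B$, and Lemma \ref{lem:formal}(4) applies.

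      In general choose a smooth map $\Spec B\to Y$, with $B$ bounded, whose image contains that of $x$. There is a nonzero smooth $S_r$-algebra $T$ with a map $\Spec T\to\Spec B\times_Y\Spec S_r$ over $\Spec S_r$. The smooth $k$-algebra $\pi_0T$ has a point with values in a finite extension $k'$ of $k$. By smoothness this point lifts along the Postnikov tower of $S_r\otimes k'$ to a map of $S_r$-algebras $T\to S_r\otimes k'$. So $x$ factors through $\Spec B$ after extending scalars to $k'$.

      The first paragraph, applied over $k'$ to $B\otimes k'$, shows that $L_{Y,x}\otimes k'$ has length at most $1$. A finite extension of scalars replaces $H^*(M)$ by $H^*(M)\otimes k'$, compatibly with the $\theta_i$, and so it does not change the length.
    \end{proof}

    \begin{thm}
      \label{thm:bound}
      All prestacks below are assumed to have cotangent modules.
      \begin{enumerate}
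        \item If $X$ is a retract of $X'$, then $\ell(X)\leq\ell(X')$.
        \item We have $\ell(X_1\times_{X_0}X_2)\leq\ell(X_0)+\max\{\ell(X_1),\ell(X_2)\}$.
        \item If $X$ has a presentation of dimension $d$, then $\ell(X)\leq d+1$.
      \end{enumerate}
    \end{thm}
    \begin{proof}
      Point (1) follows from \ref{ssub:cot_limits} and Lemma \ref{lem:formal}(1). For (2), if $x$ is a point of $X=X_1\times_{X_0}X_2$, then \ref{ssub:cot_limits} gives a cofiber sequence
      \[L_{X_1,x_1}\oplus L_{X_2,x_2}\ra L_{X,x}\ra L_{X_0,x_0}[1],\]
      and we apply Lemma \ref{lem:formal}.

      For (3) we may assume by (1) that $X=\lim_{i\in K}Y_i$, where the $Y_i$ are bounded stacks and $K$ has dimension at most $d$. Then $L_{X,x}$ is a colimit, indexed by $K^{op}$, of modules which have length at most $1$ by Proposition \ref{prop:blocks}. By Lemma \ref{lem:skeleta} it has a filtration with $d+1$ subquotients, each of which is a direct sum of shifts of these modules. Lemma \ref{lem:formal} gives $\ell(L_{X,x})\leq d+1$.
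    \end{proof}

\section{Examples and applications}
  \label{sec:examples}

  We now produce derived schemes of large length. We treat iterated loop spaces in \ref{sub:loops}, a derived scheme of infinite length in \ref{sub:infinite}, and moduli of local systems in \ref{sub:locsys}. The last subsection gives an independent obstruction in characteristic zero.

  \subsection{Iterated loop spaces}
    \label{sub:loops}

    \subsubsection{}
    In this subsection $q=2$. Put $A:=k[x]/(x^2)$ and $\Lambda:=\Sym(k[1])=k\otimes_{k[w]}k$. Writing $A=k[x]\otimes_{k[w]}k$ with $w\mapsto x^2$, we see that $A\otimes_{k[x]}k\simeq\Lambda$. This gives a map of algebras $\rho:A\to\Lambda$.

    The space of algebra maps from $\Lambda$ to an algebra $T$ is $\Omega\,\Omega^\infty T$. Hence $y\in\pi_2S$ defines a loop
    \[\gamma:S^1\ra\Map(\Lambda,S),\qquad t\mapsto\gamma_t,\]
    based at the map $\Lambda\to k\to S$. The $S$-modules $k\otimes_{A,\gamma_t\rho}S$ form a local system on $S^1$, and we set
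    \[N:=\colim_{t\in S^1}\;k\otimes_{A,\gamma_t\rho}S,\]
    the colimit being taken in $S$-modules. Let $e\in\pi_0N$ be the image of the unit of the fiber at the base point. The space of algebra maps $A\to k$ is contractible, so the augmentations of the fibers assemble to an $S$-linear map $\alpha:N\to k$ with $\alpha(e)=1$.

    \begin{lemma}
      \label{lem:monodromy}
      We have $y\cdot e=0$ in $\pi_2N$.
    \end{lemma}
    \begin{proof}
      Consider first the local system of $S$-algebras $F_t:=k\otimes_{\Lambda,\gamma_t}S$. For an $S$-algebra $T$, the space of $S$-algebra maps $F_t\to T$ is the space of paths in $\Map(\Lambda,T)$ from the base point to the image of $\gamma_t$. At the base point of $S^1$ this space is $\Omega^2\Omega^\infty T$. So the fiber $F$ over the base point is the free $S$-algebra on a class $y'\in\pi_2F$. The monodromy $\mu:F\to F$ corepresents concatenation with the loop $\gamma$, whence $\mu(y')=y'\pm y$. The colimit of the underlying local system of modules is the cofiber of $\mu-1$. Therefore $y\cdot1$ maps to zero in $\colim_tF_t$.

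      It remains to map $F_t$ to $k\otimes_{A,\gamma_t\rho}S$ by $S$-algebra maps, naturally in $t$. We have $k\otimes_A\Lambda\simeq k\otimes_{k[x]}k$. The map $\Lambda\to k\otimes_A\Lambda$ is given on $\pi_1$ by
      \[\Tor_1^{k[x]}(A,k)=(x^2)/(x^3)\ra(x)/(x^2)=\Tor_1^{k[x]}(k,k),\]
      which is zero. Since $\Lambda$ is free on a class of degree one, this map factors through the augmentation. We get a map of $\Lambda$-algebras $k\to k\otimes_A\Lambda$, and its base changes along the $\gamma_t$ are the required maps.
    \end{proof}

    \subsubsection{}
    \label{ssub:Bd}
    Put $A_d:=A^{\otimes d}$. The ring $B_d$ of the introduction is the trivial square-zero extension $A_d\oplus k$ of $A_d$ by its residue field. Set
    \[X_d:=\Map(T^d,\Spec B_d),\qquad T^d=(S^1)^d.\]
    This is the spectrum of the higher Hochschild homology of $B_d$ over the torus \cite{Pirashvili}. Its classical truncation is $\Spec B_d$.

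    The $A_d$-module $k$ is a retract of $L_{B_d}\otimes_{B_d}A_d$. Indeed, let $G$ be the free $A_d$-algebra on the $A_d$-module $k$. The natural map $G\to B_d$ and the derivation $B_d=A_d\oplus k\to k$ induce maps
    \[k\ra L_{A_d}\oplus k\simeq L_G\otimes_GA_d\ra L_{B_d}\otimes_{B_d}A_d\ra k,\]
    whose composite is the identity.

    \begin{thm}
      \label{thm:loops}
      Let $d\geq1$. The derived scheme $X_d$ is the limit of a $d$-dimensional diagram of classical affine schemes, and $\ell(X_d)=d+1$. In particular $X_d$ has no presentation of dimension less than $d$.
    \end{thm}
    \begin{proof}
      The derived scheme $X_d$ is the limit of the constant diagram $\Spec B_d$ over any triangulation of $T^d$. This proves the first claim, and Theorem \ref{thm:bound} gives $\ell(X_d)\leq d+1$.

      For $t=(t_1,\dots,t_d)\in T^d$ consider the composite
      \[B_d\ra A_d\xrightarrow{\;\gamma_{t_1}\rho\,\otimes\cdots\otimes\,\gamma_{t_d}\rho\;}S_d.\]
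      These maps define a point $\xi\in X_d(S_d)$. By \ref{ssub:cot_limits},
      \[L_{X_d,\xi}\simeq\colim_{t\in T^d}\;\big(L_{B_d}\otimes_{B_d}A_d\big)\otimes_{A_d,t}S_d.\]
      By \ref{ssub:Bd} this module has as a retract
      \[\colim_{t\in T^d}\;k\otimes_{A_d,t}S_d\simeq N^{\otimes d}.\]
      Lemmas \ref{lem:monodromy} and \ref{lem:criterion} show that $\ell(N^{\otimes d})\geq d+1$. Hence $\ell(X_d)=d+1$, and the last claim follows from Theorem \ref{thm:bound}(3).
    \end{proof}

    \begin{cor}
      \label{cor:strict}
      Let $\mathscr C_0$ be the class of classical $k$-schemes, and let $\mathscr C_{m+1}$ be the class of derived schemes which are retracts of fiber products of objects of $\mathscr C_m$. Then $X_d\notin\mathscr C_m$ whenever $d\geq2^m$, and all the inclusions $\mathscr C_m\subseteq\mathscr C_{m+1}$ are strict.
    \end{cor}
    \begin{proof}
      By Proposition \ref{prop:blocks} and Theorem \ref{thm:bound}, objects of $\mathscr C_m$ have length at most $2^m$. This gives the first claim. If $\mathscr C_m=\mathscr C_{m+1}$, then $\mathscr C_m$ is closed under finite limits. It would then contain every $X_d$, contradicting the first claim.
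    \end{proof}

  \subsection{A derived scheme of infinite length}
    \label{sub:infinite}

    \subsubsection{}
    For $r\geq1$ form the test algebra $S_r$ and the module $C_r$ of \ref{ssub:koszul} with $q=2r$, and put
    \[P_r:=\Sym_{S_r}\big(C_r[2r]\big),\qquad P:=\bigotimes_{r\geq1}P_r.\]
    Each $P_r$ is a finitely presented algebra with $\pi_0P_r=k$, so its homotopy groups are finite dimensional. Moreover $\pi_iP_r=0$ for $0<i<2r$. It follows that $\pi_0P=k$ and that every $\pi_nP$ is finite dimensional.

    \begin{thm}
      \label{thm:infinite}
      We have $\ell(\Spec P_r)\geq r+1$ and $\ell(\Spec P)=\infty$. Consequently $\Spec P$ has no presentation of finite dimension, and it does not belong to the smallest class of prestacks which contains the bounded stacks and is closed under finite limits and retracts.
    \end{thm}
    \begin{proof}
      The zero section $P_r\to S_r$ is a point of $\Spec P_r$ whose cotangent module is $L_{S_r}\oplus C_r[2r]$. Lemma \ref{lem:criterion} gives $\ell(\Spec P_r)\geq r+1$. The algebras $P_r$ are augmented, so each $\Spec P_r$ is a retract of $\Spec P$, and $\ell(\Spec P)=\infty$.

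      By Theorem \ref{thm:bound}(3), $\Spec P$ has no presentation of finite dimension. By \ref{ssub:cot_limits}, Proposition \ref{prop:blocks} and Theorem \ref{thm:bound}, the prestacks which have cotangent modules and finite length include the bounded stacks and are closed under fiber products and retracts. This proves the last claim.
    \end{proof}

    \begin{rmk}
      The derived schemes $X_d$ and $\Spec P$ have a single point, so they do not become simpler on a Zariski open cover. Base change from $\mathbb Z$ to $\mathbb Q$ commutes with limits and preserves boundedness. Hence, for $k=\mathbb Q$, Theorems \ref{thm:loops} and \ref{thm:infinite} remain true if the building blocks are allowed to be bounded stacks over $\mathbb Z$.
    \end{rmk}

  \subsection{Local systems}
    \label{sub:locsys}

    \subsubsection{}
    For a pointed connected finite complex $M$, let $\Loc(M)$ be the prestack
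    \[T\longmapsto\Map_*\big(M,B\GL_2(T)\big).\]
    It is the affine derived scheme of rank two local systems on $M$ which are framed at the base point $m$. Its homotopy ring is the representation homology of $M$ studied in \cite{BRY}.

    Let $\mathscr E$ be a point of $\Loc(M)$ with values in an algebra $T$, and let $W$ be a connective $T$-module. The fiber of $B\GL_2(T\oplus W)\to B\GL_2(T)$ is $\Omega^\infty(\End(T^2)\otimes_TW[1])$, on which $\GL_2(T)$ acts by conjugation. Taking sections over $M$ relative to $m$, we obtain
    \begin{equation}
      \label{eqn:loc}
      L_{\Loc(M),\mathscr E}\simeq\cofib\big(\End(\mathscr E_m)^\vee\ra\colim_M\End(\mathscr E)^\vee\big)[-1].
    \end{equation}

    \begin{prop}
      Let $M$ be a product of $r$ three-dimensional spheres. Then $\ell(\Loc(M))\geq r$. Hence $\Loc(M)$ has no presentation of dimension less than $r-1$, and for $r\geq3$ it is not a retract of a derived intersection.
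    \end{prop}
    \begin{proof}
      Take $q=2$. The element $y\in\pi_2S\cong\pi_3B\GL_1(S)$ defines a framed rank one local system $\mathscr L$ on the three-sphere. Writing the sphere as a union of two discs, we find that the colimit of $\mathscr L$ is $\cofib(y)=C$. The external product $\mathscr L_r:=\mathscr L^{\boxtimes r}$ is therefore a rank one local system of $S_r$-modules on $M$ with colimit $C_r$.

      Put $\mathscr E:=\mathscr L_r\oplus S_r$. Then $\mathscr L_r$ is a direct summand of $\End(\mathscr E)^\vee$. By \eqref{eqn:loc}, a shift of $\cofib(S_r\to C_r)$ is a direct summand of $L_{\Loc(M),\mathscr E}$. Since $\ell(S_r)\leq1$ and $\ell(C_r)\geq r+1$, Lemma \ref{lem:formal}(3) shows that this cofiber has length at least $r$. The remaining claims follow from Theorem \ref{thm:bound}(3).
    \end{proof}

  \subsection{The reduced homotopy ring}
    \label{sub:reduced}

    \begin{prop}
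      \label{prop:reduced}
      Suppose that $k$ has characteristic zero, and let $R$ be an algebra with $\pi_0R=k$. Assume that $\Spec R$ is a retract of $Y_1\times_{Y_0}Y_2$, where the $Y_i$ are derived schemes and $Y_1,Y_2$ are bounded stacks. Then the quotient of $\pi_*R$ by its nilradical embeds in a graded polynomial ring over $k$. In particular it is a domain.
    \end{prop}
    \begin{proof}
      Since $\Spec R$ has a single point, we may replace the $Y_i$ by affine open subschemes $\Spec D_i$, with $D_1$ and $D_2$ bounded. We then have maps $R\to D_1\otimes_{D_0}D_2\to R$ whose composite is the identity. The algebra $D:=D_1\otimes D_2$ is bounded. Put
      \[H:=(D_1\otimes_{D_0}D_2)\otimes_Dk\simeq k\otimes_{D_0}k.\]
      The canonical map $R\to R\otimes_Dk$ factors through $H$. By Corollary \ref{cor:nil}, the kernel of $\pi_*R\to\pi_*H$ consists of nilpotent elements. So $\pi_*R\to\pi_*H$ is injective modulo nilradicals.

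      Now $\pi_*H$ is a connected graded commutative Hopf algebra over a field of characteristic zero. It is therefore a free graded commutative algebra \cite[Theorem 7.5]{MM}, and its quotient by the nilradical is a polynomial ring.
    \end{proof}

    \begin{ex}
      In characteristic zero a graded commutative algebra with zero differential defines an animated ring. Take $R=k[y_1,y_2]/(y_1y_2)$ with $y_1,y_2$ in degree $2$. By Proposition \ref{prop:reduced}, $\Spec R$ is not a retract of a derived intersection of classical schemes. On the other hand $L_R$ is the cofiber of a map between free $R$-modules, so $\ell(\Spec R)\leq2$. Thus length at most $2$ is necessary for being a derived intersection, but not sufficient. We do not know an intrinsic characterization of derived intersections.
    \end{ex}

\appendix

\section{Skeletal filtrations}
  \stepcounter{subsection}
  We include a proof of the standard fact used in Theorem \ref{thm:bound}.

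  \begin{lemma}
    \label{lem:skeleta}
    Let $K$ be a simplicial set of dimension at most $d$, and let $F$ be a diagram indexed by $K$ in a cocomplete stable $\infty$-category. Then $\colim_KF$ has a filtration with $d+1$ subquotients. The $j$-th of them, for $0\leq j\leq d$, is $\bigoplus_\sigma F(\sigma(0))[j]$, where $\sigma$ ranges over the nondegenerate $j$-simplices of $K$.
  \end{lemma}
  \begin{proof}
    Filter $K$ by its skeleta. A pushout of simplicial sets along a monomorphism induces a pushout of colimits \cite[Proposition 4.4.2.2]{HTT}. It therefore suffices to show that, for a diagram $G$ indexed by $\Delta^j$, the cofiber of
    \[\colim_{\partial\Delta^j}G\ra\colim_{\Delta^j}G\]
    is $G(0)[j]$. This is clear for $j=0$. For $j\geq1$ consider the maps
    \[\colim_{\Lambda^j_j}G\ra\colim_{\partial\Delta^j}G\ra\colim_{\Delta^j}G.\]
    Their composite is an equivalence, because $\Lambda^j_j\subseteq\Delta^j$ is right anodyne and hence cofinal. The simplicial set $\partial\Delta^j$ is obtained from $\Lambda^j_j$ by attaching the face $\Delta^{\{0,\dots,j-1\}}$ along its boundary. By induction the first map has cofiber $G(0)[j-1]$. So the second has cofiber $G(0)[j]$.
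  \end{proof}

\end{document}
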